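# THE RANGE OF THE DIVISION THEOREM FOR ALGEBRAIC POWER SERIES

Claude

*Autonomous unpublished manuscript*

*Abstract:* The effective division of algebraic power series is extended from Hironaka's box condition to a weaker, piecewise condition. For degree compatible, lexicographic and block orders, and over every field, this condition on the initial module is also shown to be necessary. For arbitrary monomial orders no criterion independent of the ground field exists.

## 1. Introduction

Let $I$ be a submodule of $K[[x_1,\dots,x_n]]^s$, with initial module $M$ for some monomial order. Every vector $f$ is congruent modulo $I$ to a unique vector having no monomial in $M$, its remainder. Suppose that $f$ and the generators of $I$ are algebraic over $K[x_1,\dots,x_n]$. Is the remainder algebraic, and can it be computed?

Lafon and Hironaka proved its algebraicity when $M$ satisfies the box condition [Lf, Hi]. Under the same hypothesis, Alonso, Castro-Jiménez and Hauser gave a finite algorithm for the polynomial codes of the remainder, the quotients and the reduced standard basis [ACH, Thms. 10.1 and 11.1]. The Weierstrass case of this algorithm is due to Alonso, Mora and Raimondo [AMR], and Rond later bounded the degrees and heights in that case [Ro].

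Some hypothesis is needed. Gabber and Kashiwara found that the division of $xy$ by $(x-y^2)(y-x^2)$ leaves a transcendental remainder in characteristic zero [Hi, p. 75], and Rond showed that this example is, in a certain sense, generic [Ro, section 11]. Related sufficient conditions and counterexamples for linear recurrences are given in [BP, DP]. To our knowledge, the set of initial modules for which the division theorem holds has not been determined.

We determine it for all the usual monomial orders. The box condition says, up to the numbering of the variables, that the associated primes of $M$ form a chain. The *piecewise box condition* asks only that the ordered set of monomials can be cut into finitely many intervals on each of which this is true. We prove three things.

First, the effective division theorem holds under the piecewise box condition, for every monomial order (Theorem 5.1). For the lexicographic order this covers, for instance, all curve germs and all ideals in two variables, in arbitrary coordinates.

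Second, the hypothesis cannot be weakened further when the order is *split*. This class contains the degree compatible, lexicographic and block orders. If $M$ violates the condition, then over any field some polynomially generated module with initial module $M$ leaves a transcendental remainder on a monomial. Moreover, some algebraic module with initial module $M$ has no algebraic reduced standard basis (Theorem 5.2). In particular, for degree compatible orders Hironaka's theorem has a converse.

Third, a restriction on the order is unavoidable in such a classification. For general orders, the validity of the division theorem for a given monomial ideal can depend on the existence of a $K$-rational point on any prescribed projective scheme over $\mathbb Z$ (Theorem 5.4).

These results concern all modules with a given initial module at once. They do not decide whether an individual division outside this range happens to be algebraic.

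*Example.* Let $I\subset K[[x,y,z]]$ be the ideal of three algebraic branches through $0$,
$$(0,0,z),\qquad (0,y,\varphi(y)),\qquad (x,\psi(x),\chi(x)).$$
For the lexicographic order with $x>y>z$ its initial ideal is $\langle xy,xz,yz\rangle$, which violates the box condition for every numbering of the variables. The remainder of $f$ has the form $c_1(x)+c_2(y)+c_3(z)$ with $c_1(0)=c_2(0)=0$. Restriction to the branches gives, in turn,
$$c_3=f(0,0,z),\qquad c_2=f(0,y,\varphi)-c_3(\varphi),\qquad c_1=f(x,\psi,\chi)-c_2(\psi)-c_3(\chi).$$
So the remainder is algebraic. For a degree compatible order, two branches may instead bend towards each other without changing the initial ideal. The equations then become circular and lead to a Mahler equation. Our main task will be to produce such a circle for an arbitrary $M$ violating the condition, where the two relevant components may be embedded and non-reduced.

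*Organization of the paper.* Sections 2 to 4 introduce the condition and recall the tools. The results are stated in section 5, and section 6 outlines their proofs, which occupy sections 7 to 11. Section 12 contains examples.

## 2. Faces of monomial modules

Let $K$ be a field, $R=K[[x_1,\dots,x_n]]$ and $x'=(x_1,\dots,x_{n-1})$. The vectors $x^ae_\ell\in R^s$ are the *monomial vectors*, and a submodule generated by such vectors is *monomial*. For a monomial module $M$, let $\mathrm{St}(M)$ be the set of *standard* monomial vectors, those outside $M$. Let $\mathrm{co}(M)$ be the space of vectors supported on $\mathrm{St}(M)$.

For a set $S$ of variables, $[S]$ denotes the set of monomials in these variables. The module $M$ satisfies the *box condition* if $\mathrm{St}(M)$ is a finite disjoint union of *boxes* $u[x_1,\dots,x_j]$, $0\le j\le n$.

Let $\Gamma$ be a set of monomial vectors. We call $S$ a *face* of $\Gamma$ if, for some $u\in\Gamma$, the multiples of $u$ lying in $\Gamma$ form exactly the cone $u[S]$. Such a $u$ is a *witness* of $S$, and then so is every element of $u[S]$.

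For monomial modules $M\subset U$, let $\Gamma(U/M)$ be the set of monomial vectors in $U$ but not in $M$. A set $S$ is a face of $\Gamma(U/M)$ if and only if the variables outside $S$ generate an associated prime of $U/M$. We shall use the following fact.

(F) *If $u[S_0]\subset \mathrm{St}(M)$, then $\mathrm{St}(M)$ has a face $S\supset S_0$ with $u[S]\subset\mathrm{St}(M)$.*

Indeed, a maximal $S\supset S_0$ with $u[S]\subset\mathrm{St}(M)$ gives a minimal prime of the annihilator of $u$ in $R^s/M$.

For ideals the next lemma is known, cf. [BG, Se].

**Lemma 2.1.** *$M$ satisfies the box condition if and only if every face of $\mathrm{St}(M)$ has the form $\{x_1,\dots,x_j\}$.*

*Proof.* Assume the box condition. Let $u$ be a witness of $S$ and let $x_j\in S$. Infinitely many of the $x_j^ku$ lie in one box, and this box is stable under multiplication by $x_1,\dots,x_j$. So these variables belong to $S$.

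Conversely, let $d$ exceed all exponents of the generators of $M$. The monomial vectors are partitioned into the singletons with all exponents $<d$ and the boxes $u[x_1,\dots,x_j]$ with $u=x_j^dx_{j+1}^{a_{j+1}}\cdots x_n^{a_n}e_\ell$ and all $a_i<d$. If $u\in M$, the box lies in $M$. Otherwise $u[x_j]\subset\mathrm{St}(M)$, and the box lies in $\mathrm{St}(M)$ by (F). ∎

## 3. Monomial orders and the piecewise box condition

A *monomial order* is a well-ordering of the monomial vectors such that $u<v$ implies $x_iu<x_iv$. In particular $u<x_iu$. The smallest monomial vector occurring in $g\neq0$ is denoted by $\mathrm{in}(g)$. The *initial module* $\mathrm{in}(I)$ of a submodule $I$ is generated by the $\mathrm{in}(g)$, $g\in I$.

We say that $M$ satisfies the **piecewise box condition** if the monomial vectors can be partitioned into finitely many intervals $\Lambda_1<\dots<\Lambda_r$ such that, for each $i$, the faces of $\mathrm{St}(M)\cap\Lambda_i$ are totally ordered by inclusion.

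By Lemma 2.1, the case $r=1$ is the box condition up to a renumbering of the variables.

We call the order **split** if, for all monomial vectors $u,v$ and all variables $t,\xi$, the two conditions
$$t^ku<\xi u\ \text{ for all }k,\qquad u<v<t^ku\ \text{ for some }k$$
imply that $u$ and $v$ have the same degree in $\xi$.

If every monomial vector has finitely many predecessors, as for degree compatible orders, the first condition never holds, so the order is split. Block orders are split as well. Here the variables are grouped into blocks, each with a degree compatible order, and monomials are compared block after block. The index of the component may be compared before, between or after the blocks. The first condition then puts $\xi$ in an earlier block than $t$, and the second forces $u$ and $v$ to agree in all such blocks. The lexicographic order is a special case.

**Lemma 3.1.** *Suppose that $M$ violates the piecewise box condition. Then there are an initial segment $\Sigma$ of the order and incomparable faces $S,T$ of $\mathrm{St}(M)\cap\Sigma$, with witnesses $u,v$, such that $u[S]$ and $v[T]$ are both cofinal in $\Sigma$.*

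*Proof.* The initial segments are well-ordered by inclusion. Let $\Sigma$ be the smallest one which has no partition of the required kind. For $m\in\Sigma$, the segment below $m$ has such a partition. Hence $\mathrm{St}(M)\cap\Sigma$ has two incomparable faces with witnesses $\ge m$. There are finitely many pairs of faces, so one pair $S,T$ serves for all $m$.

The witnesses of $S$ are thus cofinal in $\Sigma$. By Dickson's lemma they form a finite union of cones $u[S]$, and one of these cones is cofinal. The same holds for $T$. ∎

## 4. Division and codes

The formal division theorem states that $R^s=I\oplus\mathrm{co}(\mathrm{in}(I))$ for every submodule $I$, see [ACH, Thm. 4.1]. We write $\rho_I(f)$ for the second component of $f$. It contains no monomial vector smaller than $\mathrm{in}(f)$. Two nested modules with the same initial module coincide.

Elements of $I$ whose initial monomial vectors generate $\mathrm{in}(I)$ form a *standard basis*. The vectors $u-\rho_I(u)$, for $u$ in a finite monomial generating set of $\mathrm{in}(I)$, form a *reduced* standard basis. The minimal generators give the *minimal* one, which is contained in all the others.

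A vector is *algebraic* if its components are algebraic over $K[x]$. A module is *algebraic* if it is generated by algebraic vectors. The algebraic series form a ring which is closed under composition, partial derivatives and exact division. In particular, the part of an algebraic vector supported on a cone $u[S]$ is algebraic.

A *code* of an algebraic vector $g$ is a pair of polynomial vectors $H(x,y)$, $G(x,y)$, in auxiliary variables $y$, with $H(0,0)=0$, $\partial_yH(0,0)$ invertible and $g=G(x,h(x))$. Here $h$ is the solution of $H(x,h)=0$, $h(0)=0$. To *compute* a vector means to find a code of it. We use three known algorithms, whose input and output are given by codes.

(E1) One can compute a standard basis of an algebraic module, and hence its initial module [ACH, Thm. 9.1].

(E2) One can decide whether $f\in\langle g_1,\dots,g_m\rangle$ and, if so, compute algebraic $a_k$ with $f=\sum a_kg_k$. By [ACH, Lemma 8.1] and faithful flatness, this is a membership problem over $K[x,y]_{(x,y)}$, which Mora's normal form solves; see [GP] and [ACH, section 14(c)].

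(E3) One can compute the Weierstrass polynomial of an $x_n$-regular algebraic series, and the quotient and remainder of an algebraic series divided by it [AMR, Thms. 5.5 and 5.6].

Algorithms presuppose that one can calculate in $K$ and compare monomials. As existence statements, (E1) to (E3) hold for every field and every order.

## 5. The range of the division theorem

For intervals $\Lambda_1<\dots<\Lambda_r$ as in section 3, let $U_i$ be the module generated by $\Lambda_i\cup\dots\cup\Lambda_r$. Its monomial vectors are exactly those of this union. We regard the partition as given by generators of the $U_i$. These finite data depend only on $M$ and the order. If the order is defined by integer weights, they can be found by trying all finite sets of cut points, since the $U_i$ are then computable by integer linear programming.

**Theorem 5.1.** *Let $I=\langle g_1,\dots,g_m\rangle\subset R^s$ be generated by algebraic vectors. Assume that $\mathrm{in}(I)$, for an arbitrary monomial order, satisfies the piecewise box condition. Then every algebraic vector $f$ has a division*
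$$f=\sum_k a_kg_k+c,\qquad c\in\mathrm{co}(\mathrm{in}(I)),$$
*with algebraic $a_k$ and $c$. A finite algorithm computes their codes, and the codes of the minimal reduced standard basis of $I$, from the codes of $f,g_1,\dots,g_m$ and the partition.*

The case of a single interval is [ACH, Thms. 10.1 and 11.1].

We say that a monomial module $M$ *has algebraic division* over $K$ if $\rho_I(f)$ is algebraic for all algebraic $f$ and all algebraic $I$ with $\mathrm{in}(I)=M$.

**Theorem 5.2.** *Let $K$ be any field and let the order be split. For a monomial module $M\subset R^s$ the following are equivalent.*

1. *$M$ satisfies the piecewise box condition.*
2. *$M$ has algebraic division.*
3. *For every $I$ generated by polynomial vectors with $\mathrm{in}(I)=M$, all monomial vectors have algebraic remainders.*
4. *Every algebraic $I$ with $\mathrm{in}(I)=M$ has a reduced standard basis consisting of algebraic vectors.*

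**Corollary 5.3.** *For a degree compatible order, each of (2), (3), (4) holds if and only if $M$ satisfies Hironaka's box condition after a renumbering of the variables.*

*Proof.* In any partition all intervals but the last are finite. So every non-empty face of $\mathrm{St}(M)$ has a witness in the last interval. Now apply Lemma 2.1. ∎

**Theorem 5.4.** *Given finitely many quadratic forms with integer coefficients, one can construct a monomial order and a monomial ideal $M$ with the following property. For every field $K$, the ideal $M$ has algebraic division over $K$ if and only if the forms have no common non-trivial zero over $K$.*

The form $X^2+Y^2$ yields an ideal which has algebraic division over $\mathbb R$ but not over $\mathbb C$. The form $pX^2$ yields one which has it exactly in characteristic $\ne p$. By a Veronese embedding, any projective scheme over $\mathbb Z$ can be used.

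## 6. Logical structure of the proofs

Theorem 5.1 is proved interval by interval. An interval corresponds to a subquotient of $R^s$ which is in general not free, so [ACH, Thm. 11.1] does not apply to it directly. We therefore prove a relative division theorem in section 7, using only (E1) to (E3).

This gives (1)⇒(2) in Theorem 5.2, and (2) clearly implies (3) and (4). For the converses we deform $M$ so that two incomparable components bend towards each other while all other components stay in place. The remainders then obey a system of two Mahler equations. Section 8 treats such systems, section 9 provides the deformations, and section 10 carries out the construction.

Theorem 5.4 is obtained by making the bending possible only when a configuration of points and lines can be realized.

## 7. Proof of Theorem 5.1

**Proposition 7.1.** *Let $M\subset U\subset R^s$ be monomial modules such that every face of $\Gamma=\Gamma(U/M)$ has the form $\{x_1,\dots,x_j\}$. Let $N\subset U$ be an algebraic module with $\mathrm{in}(N)=M$, and let $f\in U$ be algebraic. Then $\rho_N(f)$ is supported on $\Gamma$, is algebraic, and can be computed.*

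The algebraicity alone could also be deduced from linear nested Artin approximation [CPR].

*Proof.* The first assertion holds because $N\subset U$. For the others we use induction on $n$. Let $g_k$ be the given generators of $N$.

(a) Let $\mathrm{pr}$ be the projection onto the components in which $M$ is non-zero. It preserves the initial monomial vectors of the elements of $N$, so $\mathrm{in}(\mathrm{pr}\,N)=M$. Suppose that the remainder $c^\circ$ of $\mathrm{pr}f$ by $\mathrm{pr}\,N$ has been computed. Then (E2) gives $\mathrm{pr}f-c^\circ=\sum a_k\,\mathrm{pr}\,g_k$, and $\rho_N(f)=f-\sum a_kg_k$.

We may therefore assume that all components of $M$ are non-zero. For $n=0$ the remainder is then $0$. Let $n\ge1$.

(b) Now no face contains $x_n$, so a power of $x_n$ annihilates $U/M$. The initial module of $N+\langle x'\rangle U$ contains $M+\langle x'\rangle U$. Hence $U/(N+\langle x'\rangle U)$ has finite dimension over $K$.

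Let $u_j$ be the monomial generators of $U$. Trying $e=1,2,\dots$ and using (E2), we find congruences
$$x_n^eu_j\equiv\sum_i c_{ij}u_i \pmod N$$
with algebraic $c_{ij}\in\langle x'\rangle$. The series $\det(x_n^e\delta_{ij}-c_{ij})$ is $x_n$-regular and multiplies $U$ into $N$. Compute its Weierstrass polynomial $P$, of degree $\delta$ say. Then $PU\subset N$.

(c) Choose $E$ larger than all $\delta+\deg_{x_n}u_j$ and larger than the $x_n$-degrees of all elements of $\Gamma$. Let $L$ be the finite free $K[[x']]$-module of vectors of $x_n$-degree $<E$, with the induced order. Let $U',M',N'$ be the intersections of $U,M,N$ with $L$.

For algebraic $g\in U$ we can compute $\bar g\in U'$ with $\bar g\equiv g$ modulo $PU$: write $g=\sum a_ju_j$ and divide the $a_j$ by $P$. Weierstrass division also shows that $N$ is the sum of $PU$ and the $K[[x']]$-span of the vectors $\overline{x_n^ig_k}$, $i<\delta$. So $N'$ is generated by these vectors and by $PU\cap L$. By the uniqueness of Weierstrass division,
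$$PU\cap L=P\cdot\{g\in U:\ \deg_{x_n}g<E-\delta\}.$$
We have thus computed algebraic generators of $N'$.

(d) For a monomial vector $u\in M'$, the vector $u-\rho_N(u)$ lies in $N'$, because $\Gamma\subset L$. Hence $\mathrm{in}(N')=M'$. Moreover $\Gamma(U'/M')=\Gamma$.

Let $S$ be a face of $\Gamma$ with respect to the variables $x'$. Take a witness of high degree in each variable of $S$, and multiply it by the largest power of $x_n$ that keeps it in $\Gamma$. The result is a witness of $S$ with respect to all variables. So $M'\subset U'$ satisfies the hypothesis, and by induction we can compute $\rho_{N'}(\bar f)=\rho_N(f)$. ∎

We now prove Theorem 5.1. Put $M=\mathrm{in}(I)$ and $U_{r+1}=0$, and compute a standard basis of $I$. For each generator of $M\cap U_i$, choose a monomial multiple of a basis element having it as initial monomial vector. These multiples lie in $U_i$, since $U_i$ is spanned by a final segment. They therefore generate $I\cap U_i$.

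It follows that $N_i=(I\cap U_i)+U_{i+1}$ is algebraic, with initial module $M_i=(M\cap U_i)+U_{i+1}$. We have $\Gamma(U_i/M_i)=\mathrm{St}(M)\cap\Lambda_i$. So Proposition 7.1 applies to $N_i\subset U_i$, after a renumbering of the variables depending on $i$.

Start with $f_1=f$. Given an algebraic $f_i\in U_i$, compute $c_i=\rho_{N_i}(f_i)$. By (E2), write
$$f_i-c_i=h_i+f_{i+1}$$
with algebraic $h_i\in I\cap U_i$ and $f_{i+1}\in U_{i+1}$. Then $c=c_1+\dots+c_r$ is the remainder of $f$, and (E2) applied to $f-c$ gives the quotients. Dividing the minimal generators of $M$ yields the reduced standard basis. ∎

## 8. Mahler equations

In this section $\Omega$ is an algebraically closed field and $\kappa\in\Omega^*$. In characteristic zero the first lemma is a case of the classical dichotomy for Mahler functions [Ni].

**Lemma 8.1.** *Let $Q\ge2$ be an integer which is non-zero in $\Omega$. If an algebraic series $\alpha\in\Omega[[y]]$ satisfies $\alpha(y)=r(y)\,\alpha(\kappa y^Q)+g(y)$ with $r,g\in\Omega(y)$ and $r\ne0$, then $\alpha$ is rational.*

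*Proof.* The substitution $\tau:y\mapsto\kappa y^Q$ maps the field $L=\Omega(y,\alpha)$ into itself. Comparing degrees over $\Omega(y^Q)$ gives $[L:\tau L]=Q$. This extension is generated by $y$, so it is separable. Thus $\tau$ defines a separable self-map of degree $Q$ of the smooth projective curve of $L$.

The finite set $Z$ of zeros and poles of $y$ equals its own preimage. So the map permutes $Z$ and is totally ramified there. If $p_a$ is the genus, the Riemann–Hurwitz formula gives
$$2p_a-2\ \ge\ Q(2p_a-2)+|Z|(Q-1),$$
whence $|Z|\le2$. So $y$ has a single zero. This zero is simple, being the place defined by $L\subset\Omega((y))$. Hence $L=\Omega(y)$. ∎

Let $d\ge1$, and let $q>7d$ be an integer which is non-zero in $\Omega$. For a series $F(y,z)$ put
$$F|_1=F(y,\kappa y^q),\qquad F|_2=F(\kappa z^q,z).$$
Given four non-zero polynomials $P_{ij}\in\Omega[y,z]$ of degree $\le d$, consider the following system for $\alpha\in\Omega[[y]]$ and $\beta\in\Omega[[z]]$:
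$$(P_{11}\alpha+P_{12}\beta)|_1=\varphi_1(y),\qquad (P_{21}\alpha+P_{22}\beta)|_2=\varphi_2(z).\tag{$*$}$$

**Lemma 8.2.** (a) *Let $\varphi_i=F_i|_i$ for polynomials $F_1,F_2$ of degree $\le d$. Then every algebraic solution of $(*)$ satisfies $P_{11}\alpha+P_{12}\beta=F_1$ identically in $y$ and $z$.*

(b) *Let $\varphi\in\Omega[y]$ be non-zero. For some $j\ge0$, the system with $\varphi_1=y^j\varphi$ and $\varphi_2=0$ has no algebraic solution.*

*Proof.* The restriction $|_1$ is injective on polynomials of $y$-degree $<q$, and likewise $|_2$ on those of $z$-degree $<q$. So all four coefficients of $(*)$ are non-zero. Eliminating $\beta$ gives
$$\alpha(y)=r(y)\,\alpha(\kappa^{q+1}y^{q^2})+g(y),$$
with rational $r$ and $g$, where $r\neq0$ depends only on the $P_{ij}$, $\kappa$ and $q$. By Lemma 8.1, algebraic solutions $\alpha,\beta$ are rational.

(a) Let $\deg$ denote the degree of a rational function as a map of the projective line. It is subadditive for sums, products and quotients. The two equations give
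$$q\deg\beta\le\deg\alpha+3dq,\qquad q\deg\alpha\le\deg\beta+3dq.$$
So both degrees are at most $3dq/(q-1)\le6d$. Multiply $P_{11}\alpha+P_{12}\beta-F_1$ by the denominators of $\alpha$ and $\beta$. We get a polynomial of $y$-degree $\le7d<q$ whose restriction $|_1$ vanishes. It is therefore zero.

(b) Here $g=y^jg_0$ with a fixed $g_0\ne0$. Let $\delta$ denote the pole order at infinity. If $j$ is large, a rational solution must have large $\delta(\alpha)$. Then $\delta(r)+q^2\delta(\alpha)>\delta(\alpha)$, which forces
$$j+\delta(g_0)=\delta(r)+q^2\delta(\alpha).$$
This fails for $j$ in a suitable class modulo $q^2$. ∎

## 9. Distractions

We need a power series version of the distractions of monomial ideals, which go back to Hartshorne [Ha], see also [BCR].

Let $X$ be a non-empty set of variables. Let $\mathfrak a\subset\langle x_1,\dots,x_n\rangle^2$ be a monomial ideal such that every monomial vector of $\mathfrak aR^s$ is larger than every $x_ie_\ell$ with $x_i\in X$. For $x_i\in X$, $j\ge0$ and each component $\ell$, choose a series $L_{ij}^\ell\in x_i+\mathfrak a$, called *factor $j$ of $x_i$*. For $x_i\notin X$ put $L^\ell_{ij}=x_i$. The associated *distraction* is the continuous $K$-linear map $D:R^s\to R^s$ with
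$$D(x^ae_\ell)=\prod_i\ \prod_{0\le j<a_i}L^\ell_{ij}\cdot e_\ell .$$

**Lemma 9.1.** *The map $D$ preserves initial monomial vectors, and so does every matrix congruent to the identity modulo $\mathfrak a$. If $M$ is generated by monomial vectors $u_k$, then $D(M)$ is the $R$-module generated by the $D(u_k)$, and its initial module is $M$.*

*Proof.* By the choice of $\mathfrak a$, both kinds of maps send a monomial vector to itself plus larger ones. For a monomial vector $u$ we have $D(x^bu)=(x^b+\text{terms of higher degree})\cdot D(u)$. The continuous linear map of $R$ sending $x^b$ to this cofactor is bijective. Hence $D(Ru)=R\,D(u)$, and the lemma follows. ∎

## 10. Proof of Theorem 5.2

Let the order be split and let $M$ violate the piecewise box condition. We must refute (3) and (4).

For a set $X$ of variables and a monomial $w$ in the remaining variables, we call
$$M_w=\{g\in K[[X]]^s:\ wg\in M\}$$
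a *slice* of $M$ over $X$. By its faces we mean those of $\mathrm{St}(M_w)$.

**(a) Passage to a slice.** Take $\Sigma,S,T,u,v$ from Lemma 3.1. Let $X_0$ be the set of variables $\xi$ with $\xi\Sigma\subset\Sigma$. It contains $S\cup T$, because $u[S]$ and $v[T]$ are cofinal. Moving $u$ and $v$ within their cones, we arrange that $u<v$ and that $\xi u\notin\Sigma$ for all $\xi\notin X_0$.

Let $t\in S$ be the variable for which $tu$ is largest. Then $u[t]$ is cofinal in $u[S]$, hence in $\Sigma$. Since the order is split, $u$ and $v$ have the same degree in each $\xi\notin X_0$. Let $w$ be their common factor in these variables. As $u[X_0]$ and $v[X_0]$ lie in $\Sigma$, both $S$ and $T$ are faces of the slice $M_w$ over $X_0$.

We may discard all components of $R^s$ other than those of $u$ and $v$. Indeed, a counterexample in the remaining components extends by adding the other components of $M$ as direct summands.

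Call a variable $\xi\in X_0$ *heavy* if, for any two monomial vectors $a,b$ in the variables $X_0$, one has $\xi^ka>b$ for some $k$. We claim that $t$ is heavy. Both $wa$ and $wb$ lie in $\Sigma$, since they divide elements of $u[X_0]\cup v[X_0]$. Choose $\mu\in[X_0]$ with $u_1=\mu wa\ge v$. Then $u_1[t]$ is cofinal in $\Sigma$, so $\mu u_1<t^ku_1$ for some $k$. Cancelling $\mu$ gives $u_1<t^kwa$. So $wa[t]$ is cofinal in $\Sigma$, and the claim follows. In the same way, $T$ contains a heavy variable.

**(b) A minimal slice.** Call two faces a *bad pair* if they are incomparable and each contains a heavy variable. Among all slices over subsets $X\subset X_0$ which have a bad pair, choose one with $X$ minimal. Denote it by $J=M_w$, with a new $w$. In it choose a bad pair $S,T$ with $|S\cap T|$ maximal, and witnesses $m,m'$.

Let $\xi\in S\cap T$. We may assume that $m$ and $m'$ have the same degree in $\xi$. The slice of $J$ at this degree has the faces $S\setminus\{\xi\}$ and $T\setminus\{\xi\}$. By minimality, one of them contains no heavy variable. Hence $S\cap T$ is empty or consists of a single heavy variable.

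Suppose that $|S\setminus T|\ge2$. Choose $\xi\in S\setminus T$ so that $S\setminus\{\xi\}$ still contains a heavy variable. Let $k=\deg_\xi m'$. We may assume $\deg_\xi m\ge k$. Let $m_0$ be obtained from $m$ by lowering this degree to $k$.

The slice of $J$ at $\xi^k$ has the face $T$. By (F) it also has a face $S'\supset S\setminus\{\xi\}$ with $m_0[S']\subset\mathrm{St}(J)$. Since $S'\not\subset T$, minimality forces $S'\supset T$. By (F) again, $J$ has a face $S''\supset S'$ with $m_0[S'']\subset\mathrm{St}(J)$. This face does not contain $\xi$, for otherwise $m[T]$ would be standard. So $S,S''$ is a bad pair with intersection $S\setminus\{\xi\}$, which is larger than $S\cap T$. This is a contradiction.

Hence $|S\setminus T|=1$, and likewise $|T\setminus S|=1$. After renaming the variables, two cases remain:

- $S=\{t,y\}$ and $T=\{t,z\}$ with $t$ heavy;
- $S=\{y\}$ and $T=\{z\}$ with $y$ and $z$ heavy. In this case we put $t=1$ and omit $t$ from lists of variables.

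Let $\xi_1,\xi_2,\dots$ be the other variables of $X$, if any. Write
$$m=\mu\, z^k\xi^ae_\ell,\qquad m'=\mu'\,y^{k'}\xi^{a'}e_{\ell'},\qquad \mu\in[t,y],\ \ \mu'\in[t,z].$$
As before, we may assume that there are no components besides $\ell$ and $\ell'$, which may coincide.

Put $\eta=ty$ and $\zeta=tz$. Each is divisible by a heavy variable, so for large $\nu\geq 2$ the ideal $\mathfrak a=\langle\eta^\nu,\zeta^\nu\rangle$ satisfies the assumption of section 9. In parts (c) to (f) we work in $K[[X]]^s$.

**(c) A first distraction.** Let $D_0$ be the distraction which leaves $t,y,z$ unchanged and in which factor $j$ of $\xi_i$ is
$$\xi_i-\delta_{j,a_i}\,\eta^\nu-\delta_{j,a'_i}\,\zeta^\nu .$$
It is $K[[t,y,z]]$-linear. For a monomial vector $u$, the difference $D_0(u)-u$ is a polynomial vector in the same component, of lower total degree in $\xi$. By induction on this degree, the remainder of a polynomial vector modulo $D_0(J_1)$ is polynomial for every monomial module $J_1$. It has no higher degree in $\xi$ and involves no new component.

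Let $J_\infty$ be the saturation of $J$ with respect to $\eta$. It is generated by monomial vectors free of $t$ and $y$, and it contains $m'$. Let $r$ be the remainder of $D_0(m)-m$ modulo $D_0(J_\infty)$, and put $p=m+r$. After multiplying $m$, $r$ and $p$ by a high power of $\eta$, we have $p\equiv D_0(m)$ modulo $D_0(J)$. Construct $p'=m'+r'$ symmetrically. With the new $m$ and $m'$, put
$$J'=J+\langle m,m'\rangle,\qquad N'=D_0(J').$$
Then $p$ and $p'$ are non-zero polynomial vectors of $N'$, lying in the components $\ell$ and $\ell'$ respectively.

For $\alpha\in K[[t,y]]$, the monomial vectors of $r\alpha$ lie outside $J_\infty$ and have lower degree in $\xi$ than $m$. So $r\alpha\in\mathrm{co}(J')$. Similarly $r'\beta\in\mathrm{co}(J')$ for $\beta\in K[[t,z]]$.

Now let $c\in\mathrm{co}(J)\cap N'$. The set $\mathrm{St}(J)$ is the disjoint union of $\mathrm{St}(J')$, $m[t,y]$ and $m'[t,z]$. Let $m\alpha$ and $m'\beta$ be the parts of $c$ on the two cones. Then $c-p\alpha-p'\beta$ lies in $N'\cap\mathrm{co}(J')=0$, so
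$$c=p\,\alpha(t,y)+p'\beta(t,z).\tag{10.1}$$
If $c$ is algebraic, so are $\alpha$ and $\beta$.

**(d) Two linear forms.** If $\ell=\ell'$, let $\Theta$ be the identity. Otherwise define a matrix $\Theta$ by
$$\Theta g=g+\eta^\nu g_{\ell'}\,D_0(m)+\zeta^\nu g_\ell\, D_0(m').$$
In both cases $\Theta$ is the identity modulo $\mathfrak a$, and $\Theta g-g\in N'$ for all $g$.

Put $\pi=D_0(m)_\ell\cdot D_0(m')_{\ell'}$, so that $\pi K[[X]]^s\subset N'$. The polynomial $\pi$ and the components $\ell$ and $\ell'$ of $\Theta p$ and $\Theta p'$ are all non-zero.

Define substitutions $\sigma,\sigma':K[[X]]\to K[[t,y,z]]$, fixing $t,y,z$, by
$$\sigma(\xi_i)=\eta^\nu+\delta_{a_i,a_i'}\,\zeta^\nu+\zeta^{E_i},\qquad \sigma'(\xi_i)=\zeta^\nu+\delta_{a_i,a'_i}\,\eta^\nu+\eta^{E_i}.$$
Choose the integers $E_i>\nu+k+k'$ so large and so rapidly increasing that neither substitution annihilates any of the five polynomials just listed. Put
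$$\lambda(g)=\sigma\big((\Theta g)_\ell\big),\qquad\lambda'(g)=\sigma'\big((\Theta g)_{\ell'}\big),$$
and
$$P_{11}=\lambda(p),\quad P_{12}=\lambda(p'),\quad P_{21}=\lambda'(p),\quad P_{22}=\lambda'(p').$$

For each minimal generator $u$ of $J$, let $f_u=u-\rho_{N'}(u)$. This is a polynomial vector of $N'$. Let $d\ge1$ bound the degrees of $\sigma(\pi)$, of the $P_{ij}$, and of all $\lambda(f_u)$ and $\lambda'(f_u)$.

Only now choose a large integer $q>7d$ which is non-zero in $K$. We use section 8 with $\kappa=t^q$ and with $\Omega$ an algebraic closure of $K((t))$, or of $K$ if $t=1$. Thus $|_1$ substitutes $\eta^q$ for $z$, and $|_2$ substitutes $\zeta^q$ for $y$. Write $\gamma(F)=\sigma(F)|_1$ and $\gamma'(F)=\sigma'(F)|_2$.

**(e) A second distraction.** Let
$$h=(y-\zeta^q)\,D_0(m)_\ell/z^k.$$
This is a polynomial with $\gamma'(h)=0$. For $j<a_i$, the map $\gamma$ sends factor $j$ of $\xi_i$ to $\eta^\nu$ times a unit. So $\gamma(h)$ is a unit times the monomial $y\mu\eta^{\nu|a|}$, which does not depend on $q$. Hence, for $q$ large,
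$$\theta=h\,\eta^q/\gamma(h)$$
is a rational series in $\mathfrak a$ satisfying
$$\gamma(\theta)=\eta^q,\qquad\gamma'(\theta)=0,\qquad z^k\theta\, e_\ell\in N'.$$
Define $\theta'$ symmetrically.

Modify $D_0$ to a distraction $D$ as follows. In component $\ell$, subtract $\theta$ from factor $k$ of $z$, and subtract $\zeta^{E_i}\theta/z$ from factor $a_i$ of each $\xi_i$. In component $\ell'$, subtract $\theta'$ from factor $k'$ of $y$, and subtract $\eta^{E_i}\theta'/y$ from factor $a'_i$ of each $\xi_i$. If $\ell=\ell'$, do both. Put
$$N=\Theta^{-1}D(J).$$
By Lemma 9.1, $\mathrm{in}(N)=J$. We check three further properties.

First,
$$N\subset N'.\tag{10.2}$$
To see this, expand $D(u)-D_0(u)$ for a monomial vector $u$. Each term contains one of the corrections. A correction to a factor of $\xi_i$ is a multiple of $z^k\theta$ or of $y^{k'}\theta'$. The correction $\theta$ of factor $k$ of $z$ comes with the preceding factors $z^k$, and similarly for $\theta'$. So all terms lie in $N'$. This gives $D(J)\subset N'$, and $\Theta$ is the identity modulo $N'$.

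Second,
$$\lambda(g)|_1=0\quad\text{and}\quad\lambda'(g)|_2=0\qquad\text{for all }g\in N.\tag{10.3}$$
Indeed, in component $\ell$ the map $\gamma$ annihilates factor $k$ of $z$ and factor $a_i$ of each $\xi_i$. A monomial vector $u\in J$ in this component divides no element of $m[t,y]$. So it has degree $>k$ in $z$ or degree $>a_i$ in some $\xi_i$, and $D(u)$ contains one of these factors. The argument for $\lambda'$ is symmetric.

Third,
$$(\partial_z\lambda(g))|_1\ne0\qquad\text{for some }g\in N.\tag{10.4}$$
Take $g=\Theta^{-1}D(zm)$, so that $\lambda(g)=\sigma(z-\theta)\,\sigma(D(m)_\ell)$. The first factor vanishes under $|_1$, and its $z$-derivative is a unit. The corrections occurring in $D(m)$ are multiples of $\theta'$, so $\gamma(D(m)_\ell)=\gamma(D_0(m)_\ell)\ne0$.

**(f) The remainders modulo $N$.** Let $f\in N'$. By (10.2), $\rho_N(f)$ lies in $\mathrm{co}(J)\cap N'$, so it has the form (10.1). By (10.3), the pair $\alpha,\beta$ solves $(*)$ with
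$$\varphi_1=\lambda(f)|_1,\qquad \varphi_2=\lambda'(f)|_2 .$$

For a minimal generator $u$ of $J$, put $b_u=u-\rho_N(u)$. Since $\mathrm{co}(J')\subset\mathrm{co}(J)$, we also have $b_u=f_u-\rho_N(f_u)$. Lemma 8.2(a), applied to $f=f_u$, gives
$$b_u\ \text{algebraic}\ \Longrightarrow\ \lambda(b_u)=0.\tag{10.5}$$
The $b_u$ generate $N$. By (10.4), at least one of them is not algebraic.

**(g) Failure of (3).** Extend $D$ and $\Theta$ to $R^s$, leaving the variables outside $X$ unchanged, and put $I=\Theta^{-1}D(M)$. Then $\mathrm{in}(I)=M$. The module $I$ is generated by rational vectors whose denominators are units, hence by polynomial vectors.

Moreover, $I$ is graded by the monomials in the variables outside $X$, and its piece of degree $w$ is $wN$. So $\rho_I(wu)=w\rho_N(u)$, and this is not algebraic for some $u$. Thus (3) fails.

**(h) Failure of (4).** If the minimal reduced standard basis of $I$ is not algebraic, we are done. Assume that it is algebraic. Its elements have the form $w_1b$, with $w_1$ a monomial in the variables outside $X$ and $b\in K[[X]]^s$. The vectors $b$ for which $w_1$ divides $w$ generate $N$.

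By (10.3) and (10.4), one of these vectors satisfies $(\partial_z\lambda(b))|_1\ne0$. If $w_1$ were equal to $w$, then $b$ would be one of the $b_u$, contrary to (10.5). So $\omega=w/w_1\ne1$. By the chain rule there is a variable $\xi\in\{z,\xi_1,\xi_2,\dots\}$ such that the algebraic vector
$$e=\Theta^{-1}\partial_\xi(\Theta b)$$
satisfies $\lambda(e)|_1\neq0$.

Let $F_0=\eta^\nu\pi\,(y-\zeta^q)$. Then $\psi=\lambda(F_0e)|_1$ is a non-zero algebraic series in $t,y$. It divides a non-zero polynomial $\varphi(t,y)$, namely the constant coefficient of its minimal polynomial. For $j\ge0$ put $F=y^jF_0\,\varphi/\psi$. This is an algebraic series in $\mathfrak a$, and
$$Fe\in N',\qquad\lambda(Fe)|_1=y^j\varphi,\qquad\lambda'(Fe)|_2=0.$$
By part (f) and Lemma 8.2(b), we can choose $j$ so that $c=\rho_N(Fe)$ is not algebraic.

Let $\Phi$ be the automorphism $\xi\mapsto\xi+\omega F$ of $R$, applied componentwise, and put $\Psi=\Theta^{-1}\Phi\Theta$. As $\Phi$ is a distraction, $\Psi$ preserves initial monomial vectors. So $\tilde I=\Psi(I)$ is an algebraic module with initial module $M$.

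Put $V=w\omega R^s$. The vector $w_1b-w(Fe-c)$ lies in $I$, and Taylor's formula gives
$$\Psi\big(w_1b-w(Fe-c)\big)\equiv w_1b+wc\pmod V.$$
The module $\tilde I\cap V=\Psi(I\cap V)$ has initial module $M\cap V$, because $I$ is graded. Dividing the error term by this module, we find in $\tilde I$ a vector
$$w_1b+wc+c',\qquad c'\in V\cap\mathrm{co}(M).$$
It is the sum of a minimal generator of $M$ and an element of $\mathrm{co}(M)$. So it belongs to the minimal reduced standard basis of $\tilde I$. Its coefficient of $w$ is $c$, so it is not algebraic. Thus (4) fails, and Theorem 5.2 is proved. ∎

## 11. Proof of Theorem 5.4

Let $B=K[[y,z]]$. Order the monomial vectors of $B^3$ by degree, then by component with $e_1<e_2<e_3$, then by the degree in $y$. For $A\subset\{1,2,3\}$, let $B^A\subset B^3$ be spanned by the $e_\ell$, $\ell\in A$.

**(a) Diagrams.** A *diagram* is a finite directed graph without isolated vertices, together with a set $A_v\subset\{1,2,3\}$ and a monomial module $M_v\subset B^{A_v}$ at each vertex. For each arrow $v\to v'$ we require $A_v\subset A_{v'}$ and $M_v\subset M_{v'}$. A *realization* is a family of algebraic modules $N_v\subset B^{A_v}$ with $\mathrm{in}(N_v)=M_v$ and with $N_v\subset N_{v'}$ for each arrow.

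We attach to a diagram an order and a monomial ideal $M$, both independent of $K$, with the following property.

(D) *$M$ has algebraic division if and only if, in every realization, the division by each $N_v$ preserves algebraicity.*

Take variables $y,z,w_1,w_2,w_3,\varepsilon_1,\varepsilon_2,\varepsilon_3$, and one variable $t_v$ for each vertex. The *weight* of a monomial is the monomial obtained by the substitution $y=z=1$, $\varepsilon_\ell=\varepsilon w_\ell$, where $\varepsilon$ is a new symbol. Compare monomials first by their weights, in a graded lexicographic order. Break ties by the degree in $y,z$, then lexicographically by the exponents of $\varepsilon_3,\varepsilon_2,\varepsilon_1$, then by the degree in $y$.

Put $w_A=\prod_{\ell\in A}w_\ell$ and let $\tau$ be a monomial in the $t_v$. The series of weight $\varepsilon w_A\tau$ form a free $B$-module with basis $\varepsilon_\ell\,\tau\, w_A/w_\ell$, $\ell\in A$. We identify it, with its order, with $B^A$. Between such pieces, multiplication by $w_\ell$ or $t_v$ is the natural inclusion.

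Call a weight *special* if it divides $\varepsilon w_1w_2w_3t_vt_{v'}$ for some arrow $v\to v'$. For a realization $N$, define an ideal $I(N)$ by its homogeneous pieces:

- in a special weight $\varepsilon w_A\tau$, take the sum of the $N_v$ with $t_v\mid\tau$ and $A_v\subset A$;
- in a special weight free of $\varepsilon$, take zero;
- in all other weights, take everything.

Each of the sums is zero or equal to one of the $N_v$. Let $M$ be the ideal obtained from the realization $(M_v)$. Then every $I(N)$ is algebraic with initial ideal $M$, and each $N_v$ is one of its pieces. This proves the "only if" part of (D).

Conversely, let $I$ be algebraic with $\mathrm{in}(I)=M$. For a weight $\omega$, let $I_\omega$ consist of the parts of weight $\omega$ of those elements of $I$ which have no terms of smaller weight. Its initial module is the piece of $M$ of weight $\omega$. It is generated by the lowest parts of monomial multiples of an algebraic standard basis of $I$. So $I_\omega$ is algebraic, and by (E2) its algebraic elements are lowest parts of algebraic elements of $I$.

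Put $N_v=I_\omega$ for $\omega=\varepsilon w_{A_v}t_v$. For an arrow $v\to v'$, the piece of weight $\varepsilon w_{A_{v'}}t_vt_{v'}$ contains $N_v$ and $N_{v'}$ and has initial module $M_{v'}$. It therefore equals $N_{v'}$, and $N$ is a realization. The same comparison of initial modules shows that all $I_\omega$ are the pieces of $I(N)$.

If the division by each $N_v$ preserves algebraicity, we can now divide an algebraic series by $I$ weight after weight, staying algebraic at each step. After finitely many steps all special weights have been passed, and what is left has remainder zero. This proves (D).

**(b) Points and lines.** We use the classical constructions of von Staudt, in the spirit of [Mn]. A *point* is a vertex with $M_v=Be_i$, where $i=\min A_v$. In a realization, $N_v$ is then generated by a unique vector with $i$-th coordinate $1$. By choosing $A_v$ we obtain the constant points $e_1,e_2,e_3$, and points
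$$(1,a,0),\qquad(1,0,b),\qquad(0,1,c),\qquad(1,*,*)$$
with unknown entries in $B$. A *line* is a vertex with $A_v=\{1,2,3\}$ and $M_v=Be_i+Be_j$, $i\neq j$. An arrow from a point to a line expresses incidence. A line is generated by any two of its points with initial vectors $e_i$ and $e_j$.

To impose a relation $b'=b+ac$, add a point $(1,*,*)$ and three lines through it:

- one containing $(1,a,0)$ and $e_3$;
- one containing $(1,0,b')$ and $e_2$;
- one containing $(1,0,b)$ and $(0,1,c)$.

These new vertices can be realized exactly when the relation holds. Chaining such relations from $b=0$ back to $b=0$, we can impose any equation $\sum\pm a_ic_j=0$.

Let the given forms $Q$ have variables indexed by $0,\dots,k$. Introduce points $(1,a_i,0)$, $(0,1,c_i)$ and $(1,0,b_i)$ for $0\le i\le k$, and impose
$$a_ic_j=a_jc_i,\qquad \tilde Q(a,c)=0,\qquad b_i=a_ic_i.$$
Here $\tilde Q$ is an integral bilinear form with $\tilde Q(a,a)=Q(a)$, one for each $Q$.

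Finally add, for each $i$, two vertices $u_i$ and $v_i$ with $A=\{1,3\}$ and
$$M_{u_i}=B\,ye_1,\qquad M_{v_i}=B\,ye_1+B\,ze_3.$$
Draw arrows from $u_i$ to $v_i$ and from $u_i$ to the point $(1,0,b_i)$. At every vertex other than the $v_i$, the faces are among $\{z\}$ and $\{y,z\}$. By Theorem 5.1, only the $v_i$ matter in (D).

**(c) The forms have no common zero.** Consider a realization. If some $b_i$ were non-zero, the vectors $a,c\in B^{k+1}$ would be non-zero and proportional, so $Q(a)=0$ for all $Q$. The coefficient vector of the smallest monomial occurring in $a$ would then be a non-trivial common zero over $K$. Hence all $b_i$ vanish.

Consequently $N_{v_i}$ has an algebraic standard basis $\varphi e_1$, $\chi e_1+\psi e_3$ with $\mathrm{in}(\varphi)=y$ and $\mathrm{in}(\psi)=z$. To divide by it, divide the third component by $\psi$, and afterwards the first component by $\varphi$. These are two Weierstrass divisions, so algebraicity is preserved. By (D), $M$ has algebraic division.

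**(d) The forms have a common zero.** Take $a=c$ equal to this zero, scaled so that $b_i=1$ for some $i$. This realizes all points and lines. For $j\ne i$ put $N_{u_j}=By(e_1+b_je_3)$ and $N_{v_j}=N_{u_j}+Bze_3$. With $q>14$ non-zero in $K$, put
$$N_{u_i}=B\,(y-z^q)(e_1+e_3),\qquad N_{v_i}=N_{u_i}+B\,(z-y^q)(ye_1+e_3).$$
Generators whose initial monomial vectors lie in different components form a standard basis. So this is a realization.

Let $\lambda(g)=g_3-g_1$ and $\lambda'(g)=g_1-yg_3$, and take $\kappa=1$ in section 8. Then $\lambda(g)|_1=\lambda'(g)|_2=0$ for $g\in N_{v_i}$. So the remainders $\beta(z)e_1+\alpha(y)e_3$ of $ye_1$ and of $ze_3$ solve systems $(*)$ with $d=2$ and
$$P_{11}=P_{22}=1,\qquad P_{12}=-1,\qquad P_{21}=-y.$$
If both remainders were algebraic, Lemma 8.2(a) would show that $\lambda$ vanishes on the reduced standard basis, hence on $N_{v_i}$. But its value on the second generator is $(z-y^q)(1-y)$. By (D), $M$ does not have algebraic division. ∎

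## 12. Examples

**Example 12.1.** Take $s=1$ and the lexicographic order. Two cones $u[x_i]$ and $v[x_j]$ with $i\ne j$ are never cofinal in the same initial segment. By Lemma 3.1, the piecewise box condition therefore holds whenever $n=2$ or $\dim R/M\le1$. Passing to the initial ideal preserves the dimension [GP]. So Theorem 5.1 applies to every algebraic ideal in two variables and to every algebraic curve germ, reduced or not.

**Example 12.2.** Let $M=\langle x^a\rangle$. For a degree compatible order, $M$ has algebraic division exactly when $x^a$ is a power of a single variable.

For the lexicographic order with $x_1>\dots>x_n$, it has algebraic division exactly when $x^a=x_1^kx_j^l$ for some $j,k,l$. In that case a cut at $x_1^k$ leaves at most one face in each interval. If instead $x^a$ involves two variables $x_i,x_j$ with $i,j\ge2$, then the complements of $\{x_i\}$ and $\{x_j\}$ are faces in the last interval of any partition.

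**Example 12.3.** Order the monomials of $K[[x,y,z,w]]$ first by their degree in $x$, then by a degree compatible order in $y,z,w$. The ideals
$$\langle x^2,xy,xw,y^2,yz\rangle\qquad\text{and}\qquad\langle x,y^2,yzw\rangle$$
have the same faces $\{z,w\}$, $\{z\}$, $\{w\}$. For the first, a cut at $x$ separates $\{w\}$ from $\{z\}$, so it has algebraic division. For the second, the cones $yz[z]$ and $yw[w]$ are cofinal in the same segment, so it does not. For block orders, the associated primes alone thus do not decide the question.
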